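\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}
\begin{frontmatter}

\title{Split Epicness of Block Maps Is Decidable Exactly on Virtually Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salo and T\"orm\"a proved that it is decidable whether a block map between sofic shifts over $\Z$ has a section. We determine the full range of this theorem: it holds over a finitely generated group if and only if the group is virtually cyclic. Among finitely presented groups, we obtain the same dichotomy for shifts of finite type, and for the von Neumann regularity of cellular automata on full shifts. The main technical contribution is a way of making a section detect errors in the run of a counter machine by means of a Lipschitz height function. It needs no assumption on the domino problem of the group.
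\end{abstract}

\end{frontmatter}

\section{Introduction}

A factor map between subshifts gives every configuration a preimage, but the preimages cannot always be produced by a local rule. When they can, the map has a section and is called split epic. In their study of categories of subshifts, Salo and T\"orm\"a proved that this property is decidable for block maps between one-dimensional sofic shifts \cite[Theorem~1]{SaTo15}. Their categories have counterparts over every finitely generated group, so the theorem invites a question: `Over which groups is it true?'

We give a complete answer. \emph{Split epicness of block maps between sofic shifts over a finitely generated group is decidable if and only if the group is virtually cyclic} (Theorem~\ref{thm:Sofic}). On all other groups, it is undecidable even for surjections onto full shifts. One may then ask whether proper sofic shifts are needed for this. We show that they are not when the group is finitely presented (Theorem~\ref{thm:FP}). In that case the same dividing line also applies to von Neumann regularity, the problem of whether a cellular automaton $F$ satisfies $FHF = F$ for some cellular automaton $H$.

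In Section~\ref{sec:Cyclic} we prove decidability. The method is the pumping argument of \cite{SaTo15}, which has to be rearranged so that it respects finite symmetries and reflections. In Section~\ref{sec:SFT} we prove undecidability for shifts of finite type. A single construction covers every group with a subquotient that is finitely presented and one-ended, an infinite Kazhdan group, or a product of two infinite finitely generated groups. In Section~\ref{sec:Sofic} we use sofic shifts and grid minors to handle all remaining groups.

Several cases of undecidability were known before. Salo \cite{Sa23} related split epicness to the regularity problem studied in \cite{CaGa20}, and deduced from Kari's theorem \cite{Ka94} that both are undecidable over $\Z^2$. The inclusion of the empty subshift in $Y$ is split epic only if $Y$ is empty, so split epicness is also undecidable whenever the domino problem is. Ballier and Stein \cite{BaSt18} conjectured that the latter happens on all groups that are not virtually free, and our results do not depend on this. The closest earlier result is that of \cite{Trees26}, where the existence of a section from a full shift to a shift of finite type is shown undecidable over the free group $F_2$ and over $\Z^2$. These two cases are contained in Theorem~\ref{thm:SFT}, and we claim no novelty for them. The sources of the individual techniques are indicated where they are used.

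\section{Definitions and Notation}

\subsection{Groups}

A generating set $S$ of a group $G$ is a finite set of letters, closed under formal inversion, that represent generators of $G$. The \emph{Cayley graph} has an edge $(g,s)$ from $g$ to $gs$ for all $g \in G$ and $s \in S$, and the \emph{reverse} of this edge is $(gs, s^{-1})$. Loops and parallel edges are allowed. The group is \emph{one-ended} if the removal of any finite set of vertices leaves exactly one infinite component. It is \emph{virtually cyclic} (\emph{virtually free}) if it has a cyclic (free) subgroup of finite index, so finite groups have both properties. A \emph{subquotient} of $G$ is a quotient of a subgroup of $G$.

\subsection{Symbolic Dynamics}

For a finite alphabet $A$, the group $G$ acts on the \emph{full shift} $A^G$ by $(gx)_h = x_{g^{-1}h}$. A \emph{subshift} is a closed invariant subset. It is a \emph{shift of finite type} (SFT) if it is defined by finitely many forbidden patterns. A \emph{block map} is a continuous equivariant map between subshifts. Every block map $f$ has a \emph{radius} $r$, meaning that $f(x)_g$ depends only on the symbols of $x$ within distance $r$ of $g$. Block maps of radius $0$ are \emph{symbol maps}, and images of SFTs under block maps are \emph{sofic}. Extending the notation of \cite{SaTo15}, we write K2$(G)$ and K3$(G)$ for the categories of SFTs and of sofic shifts over $G$, with block maps as morphisms.

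A \emph{section} of $f : X \to Y$ is a block map $\psi : Y \to X$ with $f \circ \psi = \ID_Y$, and $f$ is \emph{split epic} if it has one. A \emph{cellular automaton} is a block map $F : A^G \to A^G$. It is \emph{(von Neumann) regular} if $FHF = F$ for some cellular automaton $H$.

In all decision problems the group is fixed. Forbidden patterns and local rules are given as finite tables whose coordinates are words over $S$. A sofic shift is given by an SFT and a block map.

For a subshift $X$ over $\Z$, we write $(w)_X$ for the class of a word $w$ in the syntactic monoid $\Syn(X)$ of the language of $X$. If $X$ is sofic, this monoid is finite and computable. Replacing a subword of a point of $X$ by another word of the same class gives a point of $X$.

\section{Preliminary Results}

\subsection{Tools from Group Theory and Computability}

The first lemma collects classical consequences of the theory of ends \cite{ScWa79}.

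\begin{lemma}
\label{lem:Ends}
An infinite virtually cyclic group has a finite normal subgroup whose quotient is $\Z$ or the infinite dihedral group. A finitely generated group that is not virtually cyclic is one-ended or contains $F_2$.
\end{lemma}

A Cayley graph has finite tree-width only if the group is virtually free \cite{KuLo05}. Together with the grid theorem \cite{RoSe86}, this gives the following known result. See also \cite{GeHa24}.

\begin{lemma}
\label{lem:Grid}
If a finitely generated group is not virtually free, then its Cayley graph contains every finite square grid as a minor.
\end{lemma}

A \emph{two-counter machine} has finitely many states, one of them initial, and a finite set $\Delta$ of transitions between them. A transition is an \emph{increment}, a \emph{decrement} or a \emph{zero test} of a counter $j \in \{1,2\}$. A decrement is enabled when its counter is positive, a zero test when its counter is zero, and an increment always. Each state has no outgoing transition, or a single increment, or a decrement and a zero test of the same counter. The machine starts with both counters at zero, and halts if it reaches a state without outgoing transitions.

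\begin{lemma}
\label{lem:Undecidable}
It is undecidable whether a two-counter machine halts \cite{Mi67}. It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of $\Z^2$ \cite{GuKo72}.
\end{lemma}

\subsection{Forms and Potentials}

A \emph{form} on a Cayley graph is an integer function $\omega$ on the edges that changes sign under reversal. A \emph{potential} of $\omega$ is an integer function $\varphi$ on the vertices with $\omega(g,s) = \varphi(gs) - \varphi(g)$. If $R$ is a set of words representing the identity, then $\omega$ is \emph{$R$-closed} if its sum is zero along every path labeled by a word of $R$.

\begin{definition}
An infinite group $Q$ is \emph{finitely one-ended} if it has a generating set $S$ and a finite set $R$ of words representing the identity such that every finitely supported $R$-closed form has a finitely supported potential.
\end{definition}

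Since $Q$ is infinite, a form has at most one finitely supported potential.

\begin{lemma}
\label{lem:Examples}
The following groups are finitely one-ended:
\begin{itemize}
\item one-ended finitely presented groups,
\item direct products of two infinite finitely generated groups,
\item infinite groups with Kazhdan's property (T).
\end{itemize}
\end{lemma}

\begin{proof}
In a one-ended group, any potential of a finitely supported form is constant outside a finite set, and we may subtract that constant. In the first two cases it is thus enough to find some potential. In the first case, take for $R$ the relators of a finite presentation. An $R$-closed form then has sum zero along every closed path, so it has a potential.

A product $Q_1 \times Q_2$ as in the second case is one-ended. Let $S = S_1 \cup S_2$, where $S_i$ generates $Q_i$, and let $R$ consist of the commutators of a letter of $S_1$ and a letter of $S_2$. Let $\omega$ be finitely supported and $R$-closed. Its sum along a closed path labeled in $S_1$ does not change when the path is moved by a generator in $S_2$. The path can be moved off the support, so the sum is zero. The same holds with the factors exchanged. These closed paths and the commutators give a presentation of the product, so $\omega$ has a potential.

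Finally, a Kazhdan group $Q$ is a quotient of a finitely presented Kazhdan group $Q_0 = \langle S \mid R \rangle$ by \cite{Sh00}. Let $\omega$ be a finitely supported $R$-closed form on $Q$. For a word $w$ and $g \in Q$, let $b(w)(g)$ be the sum of $\omega$ along the path from $g$ labeled $w$. Then $b(w) \in \ell^2(Q)$ depends only on the element of $Q_0$ represented by $w$, and $b(ww')(g) = b(w)(g) + b(w')(gw)$. Thus $b$ is a cocycle of $Q_0$ for the right regular representation on $\ell^2(Q)$. Every cocycle of a Kazhdan group in an orthogonal representation is a coboundary \cite[Theorem~2.12.4]{BeHaVa08}, so $b(w)(g) = \varphi(gw) - \varphi(g)$ for some $\varphi \in \ell^2(Q)$. The values of $\varphi$ differ by integers and tend to zero at infinity. Hence $\varphi$ is integer-valued and finitely supported.
\end{proof}

\begin{example}
On the standard Cayley graph of $F_2$, the form with value $1$ on one edge, $-1$ on its reverse and $0$ elsewhere has no finitely supported potential. However, $F_2$ has the finitely one-ended quotient $\Z^2$, and this will be enough for our purposes.
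\end{example}

\section{Virtually Cyclic Groups}
\label{sec:Cyclic}

In this section we bound the radius of a section. As in \cite{SaTo15}, we mark pumpable patterns, pump them until a given section cannot see across them, apply that section, and shrink the result back. All of these steps must commute with the whole group.

\subsection{Patterns over Intervals}

Let $G$ be infinite and virtually cyclic. By Lemma~\ref{lem:Ends}, it acts on $\R$ with a finite kernel $N$, either through all maps $z \mapsto z + c$ or through all maps $z \mapsto \pm z + c$, where $c \in \Z$. Fix an infinite cyclic normal subgroup $T$ of finite index $n$. It meets $N$ trivially, so it commutes with $N$, and it acts as the group of translations by $\ell\Z$ for some $\ell \geq 1$.

Put $\pi(g) = g \cdot \frac14 \in \R \setminus \Z$. \emph{Intervals} are closed real intervals with integer or infinite endpoints. A \emph{pattern over $I$} is a function on $\pi^{-1}(I)$, and $x|_I$ is the pattern of $x$ over $I$. An element $g$ sends patterns over $I$ to patterns over $gI$. Whenever we translate a pattern by a multiple of $\ell$, we use the corresponding element of $T$. A pattern $u$ over $I$ is \emph{$p$-periodic} if $\ell \mid p$ and $u|_{[i+p,i+p+1]}$ is the translate of $u|_{[i,i+1]}$ whenever both intervals lie in $I$. This notion is $G$-invariant because $T$ is normal.

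By cutting at the points of $\ell\Z$, we regard a configuration as a bi-infinite word whose letters are patterns over $[0,\ell]$. Then $T$ acts by shifts and $N$ acts letter by letter. Sofic shifts and block maps over $G$ become, effectively, sofic shifts and block maps over $\Z$.

Fix a morphism $f : X \to Y$ of K3$(G)$. Replacing $X$ by the graph of $f$, we may assume that $f$ is a symbol map. Let $\mathcal N$ be the monoid of subgroups of $N$ under intersection, and let
\[ M = \Syn(Y) \times 2^{\Syn(X) \times \mathcal N}, \]
where subsets are multiplied elementwise. The map
\[ \eta(u) = \big( (u)_Y, \; \{ ((w)_X, \Stab_N(w)) \mid f(w) = u \} \big) \]
is a homomorphism from words over the letters of $Y$ to $M$.

\begin{definition}
Let $q$ be a positive multiple of $\ell$. A pattern $u$ over an interval $I$ of length $q$ is \emph{pumpable} if $\eta(gu)$ is idempotent for every $g \in G$ with $gI = [0,q]$.
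\end{definition}

Pumpability is $G$-invariant. A $p$-periodic pattern of length $p \cdot |M|!$ is pumpable, since the $|M|!$-th power of any element of $M$ is idempotent.

\begin{lemma}
\label{lem:Ramsey}
One can compute an even number $k$ such that every pattern over an interval of length $k/2$ is pumpable over some subinterval.
\end{lemma}

\begin{proof}
Given a pattern $u$, take integers $z_0 < z_1 < \cdots$ in its interval, spaced $\ell$ apart. Choose a representative of each coset $Tg$ with $g z_0 \in \ell\Z$. For each representative $g$ and all $i < j$, the pattern $g(u|_{[z_i,z_j]})$ is a word. Color the pair $\{i,j\}$ by the tuple of $\eta$-values of these words. There are at most $|M|^n$ colors, so for a computable $k$, Ramsey's theorem gives a monochromatic triple $i < j < j'$. Every entry $e$ of its color satisfies $e \cdot e = e$. Any element of $G$ sending $[z_i,z_j]$ to $[0,z_j - z_i]$ lies in one of the chosen cosets, so $u|_{[z_i,z_j]}$ is pumpable.
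\end{proof}

\subsection{Marking and Shrinking}

The next lemma uses the greedy construction behind Krieger's Marker Lemma \cite[Lemma~10.1.8]{LiMa95}. Markers cannot always be kept apart in the presence of reflections, so we only bound the size of their clusters.

\begin{lemma}
\label{lem:Marker}
One can compute numbers $D \leq P \leq C$ and $\rho_0$, and assign to every $y \in Y$ a family of oriented \emph{marked intervals}, with the following properties.
\begin{enumerate}
\item The marked intervals have disjoint interiors and lengths at most $P$, and $y$ is pumpable over each of them.
\item The assignment is $G$-equivariant, and whether an oriented interval is marked depends only on $y$ over its $\rho_0$-neighborhood.
\item Suppose $c \in \Z$ and $[c,c+C]$ contains no marked interval. If $[c,\infty)$ contains none either, then $y$ is $D$-periodic over $[c,\infty)$. Otherwise, the first marked interval $[a,b] \subset [c,\infty)$ has length divisible by $D$, and $y$ is $D$-periodic over $[c,b]$. The symmetric statement holds to the left of $c$.
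\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ from Lemma~\ref{lem:Ramsey}, and set
\[ D = \ell \cdot (nk)!, \qquad P = D \cdot |M|!, \qquad \Lambda = 2P + 2k + 2, \qquad C = \Lambda + 1 + nk + P. \]
The \emph{window} of $i \in \Z$ is $W_i = [i-D-k, i+D+k]$. Call $i$ \emph{quiet} if $y$ is $D$-periodic over $W_i$. The \emph{type} of $i$ is the $G$-orbit of $y|_{W_i}$. Go through the finitely many types in a fixed order. At each step, declare to be \emph{markers} all nonquiet integers of the current type that are farther than $k$ from all markers of earlier types. This procedure is equivariant and has a computable radius. At its end, every nonquiet integer is within distance $k$ of a marker.

We claim that there are no markers $i_0 < \cdots < i_n$ with all consecutive differences at most $k$. Such markers would have the same type, so there would be elements $g_0, \ldots, g_n \in G$ with $g_j(y|_{W_{i_0}}) = y|_{W_{i_j}}$. Two of them, say $g_j$ and $g_{j'}$ with $j < j'$, lie in the same coset of $T$. Then $y$ is $p$-periodic over $W_{i_j}$ for $p = i_{j'} - i_j \leq nk$. As $p \mid D$, the marker $i_j$ would be quiet, a contradiction.

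The markers cut $\R$ into intervals, which we call \emph{gaps}. A gap is \emph{short} if its length is at most $k$, \emph{long} if its length exceeds $\Lambda$ (it may be infinite), and \emph{medium} otherwise. In a long gap, the integers farther than $k$ from the endpoints are quiet, and every subinterval of length $D+1$ lies in one of their windows. Hence $y$ is $D$-periodic over every long gap.

For each gap that is not short, and each finite endpoint $i$ of it, we mark one subinterval of the gap and orient it away from $i$. In a long gap, we mark the interval of length $P$ that has $i$ as an endpoint. In a medium gap, we consider the pumpable subintervals within distance $k/2$ of $i$, and mark the one for which the distances of the near and far endpoints from $i$ are lexicographically least. The first two properties follow.

By the claim, every marker $i$ is followed by a marked interval inside $[i, i+nk+P]$. In the situation of the third property, there is therefore no marker in $[c, c+\Lambda+1]$, and this interval lies in a long gap. If the gap is unbounded to the right, there is no marked interval in $[c,\infty)$. If not, the first one is the interval of length $P$ at the right end of the gap. This proves the third property, the left side being symmetric.
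\end{proof}

Fix $m \geq 1$. An \emph{inflated pattern} is a pattern $\hat w$ over an oriented interval $\hat I$, in the alphabet of $X$, such that $f(\hat w)$ consists of $m$ consecutive translates of a pumpable pattern. Let $I$ be the first of the $m$ equal parts of $\hat I$ in the direction of its orientation.

\begin{lemma}
\label{lem:Shrink}
There is a $G$-equivariant way of assigning to each inflated pattern $\hat w$ a pattern $w$ over $I$ such that $f(w) = f(\hat w)|_I$ and the following holds. If an occurrence of $\hat w$ in a point of $X$ is replaced by $w$, and the resulting hole is closed by a translation, then the new configuration is in $X$.
\end{lemma}

\begin{proof}
In each $G$-orbit of inflated patterns, choose a representative with $\hat I = [0,mq]$, in one of its two orientations. Then $\hat w$ is a word, and $f(\hat w) = u^m$ for a word $u$ with $\eta(u^m) = \eta(u)$. Thus there is a word $w$ with
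\[ f(w) = u, \qquad (w)_X = (\hat w)_X, \qquad \Stab_N(w) = \Stab_N(\hat w). \]
Place it over $I$. An element of $G$ that preserves an oriented bounded interval lies in $N$, so the stabilizer of the representative fixes $w$. The choice therefore extends equivariantly to the orbit. The required properties hold for the representative and are $G$-invariant.
\end{proof}

\subsection{Decidability}

\begin{proposition}
\label{prop:Cyclic}
If $G$ is virtually cyclic, then split epicness is decidable in K3$(G)$.
\end{proposition}

\begin{proof}
If $G$ is finite, there are only finitely many maps to try. Otherwise we use the notation above. Suppose that $f$ has a section $\psi$, and choose $m \geq 1$ such that $\psi(y)|_I$ always depends only on $y$ over the $m$-neighborhood of $I$. We construct a section $\psi'$ such that $\psi'(y)|_{[0,1]}$ depends only on $y|_{[-\rho,\rho]}$, where $\rho = P + C + \rho_0$ is independent of $m$.

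Let $y \in Y$. The endpoints of its marked intervals cut $\R$ into \emph{pieces}. Form $\hat y$ by replacing the pattern over each marked interval by $m$ consecutive translates of itself, and translating the other pieces to make room. Each piece $J$ corresponds to an interval $\hat J$ of $\hat y$, and the construction is unique up to an element of $T$. A single replacement preserves membership in $Y$: after applying an element of $G$, it exchanges a word $u$ for $u^m$, where $(u)_Y$ is idempotent. Since $Y$ is closed, $\hat y \in Y$.

Over an unmarked piece $J$, define $\psi'(y)$ by translating $\psi(\hat y)|_{\hat J}$ back. Over a marked interval $J$, use the translate of the pattern that Lemma~\ref{lem:Shrink} assigns to the inflated pattern $\psi(\hat y)|_{\hat J}$. The result does not depend on the choice of $\hat y$. By the same lemma and closedness, $\psi'(y) \in X$ and $f(\psi'(y)) = y$. Moreover, $\psi'$ is equivariant. Indeed, the marking, the shrinking and $\psi$ are equivariant, and $g \hat y$ is a valid choice of $\widehat{gy}$ because $T$ is normal.

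Suppose now that $y, y' \in Y$ agree over $[-\rho,\rho]$. They have the same marked intervals inside $[-P-C,P+C]$. Let $Z$ be the marked interval containing $[0,1]$ if there is one, and $Z = [0,1]$ if not. Choose $\hat y$ and $\hat y'$ so that $Z$ corresponds to the same interval $\hat Z$ in both. They agree over $\hat Z$, and it suffices to show that they also agree for $m$ units on each side of it.

Let $c$ be the right endpoint of $Z$, which is not interior to any marked interval. If $[c,c+C]$ contains a marked interval $J$, then $\hat y$ and $\hat y'$ agree from $\hat Z$ to the right end of $\hat J$, and $\hat J$ has length at least $m$. If not, the third property of Lemma~\ref{lem:Marker} applies to both $y$ and $y'$. It shows that to the right of $\hat Z$, both $\hat y$ and $\hat y'$ repeat the pattern $y|_{[c,c+D]}$ periodically for at least $m$ units. The left side is symmetric.

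Thus $f$ is split epic if and only if one of the finitely many local rules with neighborhood $\pi^{-1}([-\rho,\rho])$ defines a section. For a given rule, this amounts to an inclusion of sofic shifts and an equality of block maps over $\Z$, both of which are decidable.
\end{proof}

\section{Shifts of Finite Type}
\label{sec:SFT}

We now reduce the halting problem to split epicness. A configuration of the codomain draws lines that carry alleged runs of a counter machine. A section is forced to object to every sufficiently long run, by exhibiting numbers along the line whose sum is zero. Objecting to a run by a single sum is familiar from weighted automata \cite{AlBoKu22}. Our task is to have the sum verified locally, and we do this by requiring the numbers to be the slopes of a height function. Encoding Lipschitz functions in an SFT through their increments is also a known device \cite{Co17}.

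The difficulty is that the lines may be arbitrarily crowded and symmetric, so that the prescribed slopes are incompatible. We show that one canonical height function either realizes each slope or displays a locally checkable reason for failing to do so.

\subsection{The Construction}

Let $G$ be finitely generated, and let $K \leq G$ map onto a finitely one-ended group $Q$, with $S$ and $R$ as in the definition. Lift the generators to $K$, respecting inverses. We may assume that the lifts generate $K$. We work in the graph on $G$ with the edges $(g,s)$ for $s \in S$. Its component on $K$ covers the Cayley graph of $Q$, but the words of $R$ need not label closed paths in it.

Let $\mathcal M$ be a two-counter machine with transition set $\Delta$, and let
\[ B = \{\square\} \cup \big( S \times S \times (\Delta \cup \{0,1,\#\}) \big). \]
In a configuration $y \in B^G$, the vertices that do not hold the blank $\square$ are \emph{line vertices}. Each has a backward pointer, a forward pointer and a \emph{label}. Those labeled $0$ or $1$ are \emph{seeds}. If $v$ is labeled by a transition, then $\delta_j(v) \in \{-1,0,1\}$ is its effect on counter $j$.

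An edge $(g,s)$ is an \emph{arc} if the forward pointer of $g$ is $s$ and the backward pointer of $gs$ is $s^{-1}$. Every vertex has at most one incoming and one outgoing arc. The \emph{cost} $\lambda(e)$ of an edge is $1$ if $e$ or its reverse is an arc, and $2$ otherwise. An arc $u \to v$ is \emph{proper} if $v$ is labeled by a transition whose source is
\begin{itemize}
\item the initial state, and $u$ is a seed, or
\item the target of a transition labeling $u$.
\end{itemize}
The \emph{run} of a seed is the maximal path of proper arcs starting from it. Runs are simple and pairwise disjoint.

A point of the SFT $X_{\mathcal M}$ consists of a configuration $y \in B^G$ and the following additional data:
\begin{itemize}
\item for each vertex, either a \emph{token} $(b,\epsilon,j) \in \{0,1\} \times \{-1,0,1\} \times \{1,2\}$, or a \emph{challenge}, or neither,
\item for each vertex $v$, a \emph{slope} $\mu(v) \in \{-1,0,1\}$, a \emph{height} $h(v) \in \Z_5$, and a \emph{color} $c_w(v) \in \{0,1,2\}$ for every $w \in R$,
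\item two sets of vertices $U$ and $E$.
\end{itemize}
Let $\omega(g,s) \in \{-2,\ldots,2\}$ be the representative of $h(gs) - h(g)$, and call a directed edge $e$ \emph{tight} if $\omega(e) = \lambda(e)$. The data must satisfy the following local rules.
\begin{enumerate}
\item[(R1)] A seed has a token whose bit $b$ is its label. Any other vertex has a token or a challenge if and only if it is the head of a proper arc whose tail has a token.
\item[(R2)] If $u \to v$ is a proper arc and $u$ has the token $(b,\epsilon,j)$, then one of the following holds:
\begin{itemize}
\item $v$ has the same token, and $\mu(v) \leq \epsilon \delta_j(v)$,
\item $v$ has a challenge, $\epsilon = 1$, $v$ is a zero test of counter $j$, and $\mu(v) = -1$,
\item $v$ has a challenge, $\epsilon = -1$, $v$ is a decrement of counter $j$, and $\mu(v) = 0$.
\end{itemize}
A vertex that is not the head of such an arc has slope $0$.
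\item[(R3)] If $w \in R$ and $c_w(g) = c_w(gw)$, then $\omega$ has sum zero along the path from $g$ labeled $w$.
\item[(R4)] Every edge $e$ satisfies $|\omega(e)| \leq \lambda(e)$.
\item[(R5)] Every vertex of $U$ is a line vertex or has a tight edge leading to $U$. Every vertex of $E$ has a tight edge leading to $E$, or a tight edge of cost $2$ leading to $U$.
\item[(R6)] If $e$ is an arc $u \to v$ with $u, v \notin E$, then $\omega(e) = \mu(v)$.
\end{enumerate}
Let $f_{\mathcal M} : X_{\mathcal M} \to B^G$ be the symbol map that forgets the additional data. It is always surjective. Namely, we can put the token $(b,0,1)$ on the whole run of each seed labeled $b$, let all slopes, heights and colors be $0$, and take $U = E = \emptyset$.

\begin{lemma}
\label{lem:Halting}
If $\mathcal M$ halts, then $f_{\mathcal M}$ is split epic.
\end{lemma}

\begin{proof}
Suppose that $\mathcal M$ halts after $\theta$ steps, and let $y \in B^G$. We define the additional data in three stages. Each stage is equivariant, and its radius is bounded in terms of $\theta$ and $R$.

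First we choose the tokens, challenges and slopes. Let $v_0 \to v_1 \to \cdots$ be the run of a seed labeled $b$. If it has at most $\theta$ arcs, give all its vertices the token $(b,0,1)$. Otherwise, there is a least $i \leq \theta+1$ such that the transition at $v_i$ is not enabled after those at $v_1, \ldots, v_{i-1}$ have been executed. Let $j$ be the counter of that transition and $a$ its value at that moment. There are two cases.
\begin{itemize}
\item The transition is a decrement and $a = 0$. Put $\epsilon = -1$, $\mu(v_i) = 0$, and $\mu(v_p) = -\delta_j(v_p)$ for $0 < p < i$.
\item The transition is a zero test and $a \geq 1$. Put $\epsilon = 1$, $\mu(v_i) = -1$, and $\mu(v_p) = \delta_j(v_p)$ for $0 < p < i$, except that the first $a-1$ increments of counter $j$ get slope $0$.
\end{itemize}
Give the token $(b,\epsilon,j)$ to $v_0, \ldots, v_{i-1}$ and a challenge to $v_i$. All slopes not yet specified are $0$. Then (R1) and (R2) hold, and $\mu(v_1) + \cdots + \mu(v_i) = 0$ in both cases. Define
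\[ t(v_p) = \theta + \mu(v_1) + \cdots + \mu(v_p) \qquad (0 \leq p \leq i) \]
on the challenged runs, and $t(v) = \theta$ at all other line vertices. Then $0 \leq t \leq 2\theta$, and since the slopes of each run add up to zero,
\begin{equation}
\label{eq:Target}
t(v) - t(u) = \mu(v) \quad \mbox{for every arc } u \to v.
\end{equation}

Next we choose the heights and colors. Let $d_\lambda$ be the path distance given by the costs, which is infinite between different components. In the manner of McShane's extension formula \cite{Mc34}, define
\[ \varphi(v) = \max \big( \{0\} \cup \{ t(u) - d_\lambda(u,v) \mid u \mbox{ is a line vertex} \} \big) \]
for all $v \in G$. Only vertices within distance $2\theta$ of $v$ affect this value. We have $0 \leq \varphi \leq 2\theta$, and $\varphi$ changes by at most $\lambda(e)$ along an edge $e$. Put $h = \varphi \bmod 5$. Then $\varphi$ is a potential of $\omega$, and (R4) holds. Define the colors by induction on $\varphi(g)$: let $c_w(g)$ be the least color not used by those of $gw$ and $gw^{-1}$ at which $\varphi$ is smaller than at $g$. Then $c_w(g) = c_w(gw)$ implies $\varphi(g) = \varphi(gw)$, which gives (R3).

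Finally, let $U$ be the set of vertices from which a possibly empty path of tight edges leads to a line vertex. Let $E$ be the set of vertices for which such a path can be chosen to contain an edge of cost $2$. Tight paths have at most $2\theta$ edges, so these sets are determined locally, and they satisfy (R5).

It remains to verify (R6). By~\eqref{eq:Target}, it is enough to show that every line vertex $v$ with $\varphi(v) \neq t(v)$ is in $E$. For such a vertex we have $\varphi(v) > t(v) \geq 0$, so $\varphi(v) = t(u) - d_\lambda(u,v)$ for some line vertex $u$. As $\varphi(u) \geq t(u)$, all edges of a cheapest path from $v$ to $u$ are tight. If they all had cost $1$, then~\eqref{eq:Target} would give $t(u) - t(v) \leq d_\lambda(u,v)$, that is, $\varphi(v) \leq t(v)$. So one of them has cost $2$, and $v \in E$.
\end{proof}

\begin{lemma}
\label{lem:Nonhalting}
If $\mathcal M$ does not halt, then $f_{\mathcal M}$ is not split epic.
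\end{lemma}

\begin{proof}
Suppose that $\psi$ is a section. Given $y \in B^Q$, lift it to $K$ and extend it by blanks to $G$. The result is fixed by the kernel of $K \to Q$, and so is its $\psi$-image. The restriction of that image to $K$ thus descends to a configuration $\bar\psi(y)$ on $Q$. The map $\bar\psi$ is continuous and $Q$-equivariant, so it has some radius $r$. Each $\bar\psi(y)$ satisfies (R1)--(R6) on the Cayley graph of $Q$. There $gw = g$ for all $w \in R$, so its form $\omega$ is $R$-closed by (R3).

Fix a bi-infinite geodesic $(\gamma_i)_{i \in \Z}$ in $Q$, and let $L > r+1$. Let $y^\# \in B^Q$ have the line vertices $\gamma_{-L}, \ldots, \gamma_L$, all labeled $\#$, with pointers following the geodesic. For $b \in \{0,1\}$, obtain $y^b$ from $y^\#$ by relabeling $\gamma_0$ with $b$, and $\gamma_1, \ldots, \gamma_{r+1}$ with the first $r+1$ transitions executed by $\mathcal M$. Let $\omega^\#$, $\omega^0$ and $\omega^1$ be the forms of the three images under $\bar\psi$. Each image is constant outside a finite set, so each form is finitely supported, and hence has a finitely supported potential.

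We claim that in these images, no line vertex is in $E$. Let $\varphi$ be the potential, and suppose that $\gamma_i \in E$. Starting from $\gamma_i$, follow the tight edges provided by (R5). Since $\varphi$ is bounded and increases along them, we reach a line vertex $\gamma_{i'}$ after some number $p$ of edges, at least one of which has cost $2$. As $\gamma$ is a geodesic,
\[ \varphi(\gamma_{i'}) - \varphi(\gamma_i) \geq p + 1 > |i - i'|. \]
This contradicts (R4) on the arcs between $\gamma_i$ and $\gamma_{i'}$, and the claim follows. By (R6), the sum of the form along the line from $\gamma_{-L}$ to $\gamma_L$ is therefore the sum of the slopes. For $\omega^\#$ this sum is $0$, since there are no tokens.

The images of $y^0$ and $y^1$ agree at $\gamma_{r+1}$. Hence for some $b$, the token of the seed of $y^b$ does not reach $\gamma_{r+1}$. Let this token be $(b,\epsilon,j)$, and let $\gamma_i$ be the challenged vertex, where $1 \leq i \leq r+1$. Let $a$ be the value of counter $j$ after $i-1$ steps. The transition at $\gamma_i$ is enabled at that moment. If $\epsilon = 1$, it is a zero test, so $a = 0$ and the slopes add up to at most $a - 1 = -1$. If $\epsilon = -1$, it is a decrement, so the slopes add up to at most $-a \leq -1$. Thus $\omega^b - \omega^\#$ has a negative sum along the line, and its finitely supported potential is nonzero at $\gamma_{-L}$ or $\gamma_L$.

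On the other hand, $\omega^b - \omega^\#$ has values in $\{-4, \ldots, 4\}$, and it vanishes on all edges whose ends are both farther than $r$ from $\{\gamma_0, \ldots, \gamma_{r+1}\}$. So it belongs to a finite set of forms that does not depend on $L$. For large $L$, all finitely supported potentials of these forms vanish at $\gamma_{-L}$ and $\gamma_L$, a contradiction.
\end{proof}

\subsection{Undecidability}

The rules of $X_{\mathcal M}$ are computable from $\mathcal M$, so Lemmas~\ref{lem:Undecidable}, \ref{lem:Halting} and~\ref{lem:Nonhalting} prove the following.

\begin{theorem}
\label{thm:SFT}
Let $G$ be a finitely generated group with a finitely one-ended subquotient. Given a surjective symbol map from an SFT over $G$ onto a full shift, it is undecidable whether the map is split epic.
\end{theorem}

\begin{corollary}
\label{cor:Regular}
Over such a group, it is undecidable whether a given cellular automaton is regular.
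\end{corollary}

\begin{proof}
Let $X \subset A^G$ be an SFT and $f : X \to B^G$ a surjective symbol map. We define a cellular automaton $F$ over the disjoint union of $A \times \{0,1\}$, $B$ and $\{\bot\}$. Put $F(z)_g = f(a)$ if $z_g = (a,0)$, all symbols in the window of $X$ at $g$ belong to $A \times \{0,1\}$, and their first components form a pattern that is not forbidden. In all other cases, put $F(z)_g = \bot$.

Suppose that $f$ has a section $\psi$. Let $H$ replace all symbols outside $B$ by a fixed symbol of $B$, apply $\psi$, and attach the bit $1$ at the replaced positions and $0$ elsewhere. Then $FH$ is the identity on $(B \cup \{\bot\})^G$, which contains the image of $F$, so $FHF = F$.

Conversely, suppose $FHF = F$. Since $f$ is surjective, every $y \in B^G$ is in the image of $F$, so $F(H(y)) = y$. As $\bot$ does not occur in $y$, the first components of $H(y)$ form a point of $X$ with image $y$. This defines a section of $f$.
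\end{proof}

\begin{theorem}
\label{thm:FP}
For a finitely presented group $G$, the following are equivalent:
\begin{itemize}
\item $G$ is virtually cyclic,
\item split epicness is decidable in K2$(G)$,
\item regularity of cellular automata over $G$ is decidable.
\end{itemize}
\end{theorem}

\begin{proof}
A block map from a subshift into a full shift extends to the ambient full shift. Hence, as observed in \cite{Sa23}, a cellular automaton is regular if and only if it is split epic onto its sofic image. If $G$ is virtually cyclic, both problems are thus decidable by Proposition~\ref{prop:Cyclic}.

If not, then by Lemma~\ref{lem:Ends}, $G$ is one-ended or contains $F_2$, and in the latter case $\Z^2$ is a subquotient. By Lemma~\ref{lem:Examples}, $G$ has a finitely one-ended subquotient in both cases, and Theorem~\ref{thm:SFT} and Corollary~\ref{cor:Regular} apply.
\end{proof}

\section{Sofic Shifts}
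\label{sec:Sofic}

For a sofic domain, the data that witness membership need not be chosen continuously. This lets us work with wires of unbounded length, and so with the grid minors of Lemma~\ref{lem:Grid}. Grid minors are used to prove undecidability of monadic second-order logic on Cayley graphs in \cite{KuLo05}, and that result is transferred to first-order properties of cellular automata in \cite{Th24}. We need a version in which the question is a single equality of sofic shifts.

\begin{proposition}
\label{prop:Universal}
Let $G$ be finitely generated and not virtually free. Given a sofic shift $X \subset B^G$, it is undecidable whether $X = B^G$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be a set of Wang tiles. We construct $X \subset B^G$ so that $X \neq B^G$ if and only if $\mathcal W$ admits a doubly periodic tiling.

A configuration of $B^G$ describes a structure on $V = G \times \{1, \ldots, 10\}$. Two points of $V$ are \emph{close} if their first components are equal or adjacent. For each of the two kinds \emph{horizontal} and \emph{vertical}, a point may have a forward pointer and a backward pointer to close points. As in Section~\ref{sec:SFT}, a matching pair of pointers forms an \emph{arc} of that kind. Some points are designated as \emph{nodes}, and each node has a tile of $\mathcal W$ and a \emph{charge} in $\Z_2$. A \emph{wire} is a maximal path or cycle of arcs of one kind that passes through no node, although it may begin or end at one. A wire with exactly one end at a node is \emph{loose}.

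A \emph{decoration} gives each node a \emph{record}, consisting of its tile and three bits $c$, $c_h$ and $c_v$. It also gives each wire a record and a \emph{flow} in $\Z_2$, which are written on all of its arcs. We require the following.
\begin{itemize}
\item A wire that ends at a node has the record of that node.
\item The bit $c_h$ ($c_v$) of a node equals the bit $c$ of its outgoing horizontal (vertical) wire, if that wire exists.
\item At every node that is not a sink, the flows on the four incident arcs add up to the charge.
\end{itemize}
Here a node is a \emph{sink} if at least one of the following holds:
\begin{itemize}
\item it lacks one of its four arcs,
\item its tile does not match the tile of its outgoing horizontal wire on the east, or the tile of its outgoing vertical wire on the north,
\item the bit $c_v$ of its outgoing horizontal wire differs from the bit $c_h$ of its outgoing vertical wire.
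\end{itemize}
All these conditions are local, so the configurations that admit a decoration form a sofic shift $X$, computable from $\mathcal W$.

Suppose first that $\mathcal W$ has no doubly periodic tiling, and let $y \in B^G$. Consider a connected component $\Gamma$ of the graph formed by the nodes and the wires between them. Assume that $\Gamma$ is finite, has no missing arcs or loose wires, and has matching tiles along all wires. Then the horizontal and vertical wires define permutations $\alpha$ and $\beta$ of its nodes. They cannot commute, since otherwise the tiles at $\alpha^i \beta^j (u)$, for any node $u$, would form a doubly periodic tiling. Choose $u$ with $\alpha\beta(u) \neq \beta\alpha(u)$, and set $c = 1$ at $\alpha\beta(u)$ and $c = 0$ on the rest of $\Gamma$. This makes $u$ a sink. On all other components, set $c = 0$. Fill in the remaining records as required.

Now every component has a sink, has a loose wire, or is infinite. In a finite component, we solve the flow equations along a spanning tree, working from the leaves toward the sink or the loose wire. In an infinite component, the same method solves any finite set of the equations, and compactness gives a full solution. Hence $y \in X$.

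Suppose then that $\mathcal W$ tiles the torus $\Z_n^2$, where $n \geq 2$. By Lemma~\ref{lem:Grid}, the Cayley graph has an $n^2 \times n^2$ grid minor, whose rows and columns we index by $\Z_n^2$. For $p \in \Z_n^2$, let $Z_p \subset G$ be the union of the branch sets in row $p$ and column $p$. The sets $Z_p$ are connected and intersect pairwise, and every element of $G$ lies in at most two of them. Choose $g_p \in Z_p$. For each edge from $p$ to $q$ of the torus, choose a simple path from $g_p$ to $g_q$ inside $Z_p \cup Z_q$.

An element of $G$ lies on at most eight of these paths, and equals $g_p$ for at most two indices $p$. We can thus lift the elements $g_p$ to distinct nodes of $V$, and the paths to wires with disjoint interiors. Put the tiles of the torus on the nodes, and give charge $1$ to exactly one node. In any decoration of this configuration, the tiles match, and the two bits compared at the node $p$ both equal the bit $c$ of $p + (1,1)$. So there are no sinks, and summing the flow equations over all nodes gives $0 = 1$. Hence $X \neq B^G$, and Lemma~\ref{lem:Undecidable} completes the proof.
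\end{proof}

We can now classify all finitely generated groups.

\begin{theorem}
\label{thm:Sofic}
Let $G$ be a finitely generated group. Split epicness is decidable in K3$(G)$ if and only if $G$ is virtually cyclic. If $G$ is not virtually cyclic, it is undecidable even for surjective symbol maps onto full shifts.
\end{theorem}

\begin{proof}
The virtually cyclic case is Proposition~\ref{prop:Cyclic}. If $G$ is virtually free but not virtually cyclic, it contains $F_2$, and Theorem~\ref{thm:SFT} applies.

Suppose that $G$ is not virtually free, and let $X \subset B^G$ be sofic. Fix $g_0 \neq 1$ in $G$, and let $Z \subset \{0,1,2\}^G$ be the SFT defined by $z_g \neq z_{g g_0}$ for all $g$. It is nonempty and contains no constant configuration. Let
\[ f : X \mathbin{\dot\cup} (B^G \times Z) \to B^G \]
be the inclusion on the first part of the symbol-disjoint union and the projection on the second. This is a surjective symbol map, and it is split epic if $X = B^G$.

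Conversely, let $\psi$ be a section. The set $\psi^{-1}(X)$ is clopen and invariant, and it contains the constant configurations, whose images are constant. A full shift over an infinite countable group has a dense orbit, so $\psi^{-1}(X) = B^G$, and thus $X = B^G$. The claim follows from Proposition~\ref{prop:Universal}.
\end{proof}

\section{Conclusions}

We have shown that the decidability theorem of \cite{SaTo15} extends from $\Z$ to all virtually cyclic groups, and to no other finitely generated group. Among finitely presented groups, the same is true of its restriction to SFTs, and of its application to the regularity of cellular automata.

We have not been able to remove finite presentability from Theorem~\ref{thm:FP}. Theorem~\ref{thm:SFT} covers many infinitely presented groups, but its proof needs finitely many relations that force a finitely supported form to have a potential. If split epicness is decidable in K2$(G)$ for some group $G$ that is not virtually cyclic, then $G$ is infinitely presented, has decidable domino problem, and has none of the groups of Lemma~\ref{lem:Examples} as a subquotient. In particular, it contains no nonabelian free group. We do not know whether such a group exists.

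It would also be interesting to find an analogue, over virtually cyclic groups, of the strong periodic point condition, which characterizes split epicness for SFT domains over $\Z$ \cite{SaTo15}. Such a condition would have to account for configurations with finite stabilizers as well as periodic ones.

\end{document}
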